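\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Burau specializations for $\B_3$ and $\B_4$]
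{Specializations of the Burau representation on three and four strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply $q$-deformed rational numbers to the problem of which specializations of the Burau representation of $\B_n$ are faithful. For $n=3$ the unfaithful parameters $t$ are known to lie in an annulus. We show that near $t=-1$ they are squeezed quadratically onto the unit circle, with optimal constant $1/\pi$. We deduce that, among all radicals of elements of the cyclotomic closure of a number field, only the roots of unity and finitely many other numbers are unfaithful. For $n=4$, the only other case in which the problem arises, we prove that there is no open set of faithful parameters: unfaithful algebraic parameters are dense in $\C$, in $\R$ and in every $p$-adic field.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $\B_n$ has generators $\s_1,\dots,\s_{n-1}$, subject to the relations $\s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1}$ and $\s_i\s_j=\s_j\s_i$ for $|i-j|\geq2$. Its best known linear representation is the reduced \emph{Burau representation} $\rho_n:\B_n\to\GL(n-1,\Z[t,t^{-1}])$, see \cite{Burau}. For $n=4$ it sends $\s_1,\s_2,\s_3$ to
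\begin{equation}\label{rho4}
\begin{pmatrix}-t&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\t&-t&1\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&1&0\\0&t&-t\end{pmatrix}.
\end{equation}
The upper left $2\times2$ blocks of the first two matrices define $\rho_3$.

The representation $\rho_3$ is faithful \cite{MaPe}, while $\rho_n$ has a kernel for $n\geq5$ \cite{Moody,LP,Big1}. Faithfulness of $\rho_4$ is the main theorem of the recent preprint \cite{BBB}, which we do not use. Thus the following problem, raised for three strands by Bharathram and Birman \cite{BB}, is of interest for $n=3$ and $n=4$:

\smallskip
\emph{For which numerical values of $t$ is the specialization $\rho_n^t$ faithful?}
\smallskip

For a field $k$ of characteristic zero, let $\Nc_n(k)$ be the set of $t\in k^*$, algebraic over $\Q$, for which $\rho_n^t:\B_n\to\GL(n-1,k)$ is not faithful.

Scherich \cite{Sch} studied real parameters for $n=3$. Morier-Genoud, Ovsienko and Veselov then related the problem to the $q$-rationals of \cite{MGO}. Let $\Sigma\subset\C^*$ be the set of all poles of $q$-rationals.

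\begin{thmA}[\cite{MGOV}]
For $t\in\C^*$, the representation $\rho_3^t$ is unfaithful exactly when $-t\in\Sigma\cup\{1\}$. All such $t$ satisfy $3-2\sqrt2\leq|t|\leq3+2\sqrt2$.
\end{thmA}

They conjectured that the radii can be replaced by $\frac{3\pm\sqrt5}{2}$. Elzenaar, Gong, Martin and Schillewaert \cite{EGMS} proved this in a stronger form, using Kleinian groups. The underlying domain of quasi-Fuchsian parameters consists of two punctured discs whose closures meet at $t=-1$, see \cite{Elz}. The related convergence problem for $q$-reals was treated in \cite{Et,EO}, and the case of roots of unity in \cite{Miya}.

Our first result describes what happens inside the annulus, at the point where the two discs meet.

\begin{thm}\label{Pinch}
There is a constant $C$ such that $\rho_3^t$ is faithful for all $t=-re^{i\theta}$ with $|\theta|\leq\pi$ and $|\log r|>C\theta^2$. Moreover,
$$
\limsup_{t\to-1,\ t\in\Nc_3(\C)}\ \frac{\bigl|\log|t|\bigr|}{|1+t|^2}=\frac1\pi .
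$$
\end{thm}

For comparison, the pole-free region of \cite{Et} is $r+r^{-1}-2>4|\sin\frac\theta2|$, which near $t=-1$ requires $|\log r|$ to be of order $|\theta|^{1/2}$. A cusp is to be expected from the theory of one-dimensional deformation spaces \cite{Mi}. Theorem~\ref{Pinch} gives its exact size by an elementary argument.

The quadratic order has an arithmetic consequence. On a large class of numbers of unbounded degree, it makes the criterion of Theorem~A explicit up to a finite set.

\begin{thm}\label{Arith}
Let $K\subset\C$ be a number field, and let $K^c$ be the field generated by $K$ and all roots of unity. Consider the numbers $t\in\C^*$ such that $t^N\in K^c$ for some $N\geq1$. With finitely many exceptions, $\rho_3^t$ is faithful if and only if $t$ is not a root of unity.
\end{thm}

This covers all abelian algebraic numbers at once, and also any subgroup of $\C^*$ of finite rank. We also find the optimal $p$-adic form of the annulus.

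\begin{thm}\label{Padic}
If $k$ is a finite extension of $\Q_p$, the closure of $\Nc_3(k)$ is $\{t\in k:|t|=1\}$.
\end{thm}

It is natural to hope for an analogue of the annulus theorem on four strands, for instance that $\rho_4^t$ is faithful for large $|t|$. Examples of unfaithful parameters are known: those inherited from $\B_3$, the value $\frac{3+\sqrt5}{2}$ (see \cite{Sch}), and Bigelow's values $2$ and $\frac12$ (see \cite{Big2}). Our last result shows that no such analogue exists, over any local field of characteristic zero.

\begin{thm}\label{Four}
Let $k$ be $\C$, $\R$ or a finite extension of $\Q_p$. Then $\Nc_4(k)$ is dense in $k$.
\end{thm}

So, for $n\geq3$, the set of faithful specializations of $\rho_n$ over such a field has an interior point if and only if $n=3$.

The proof of Theorem~\ref{Four} rests on the observation that $\rho_4^t$ is unfaithful at the solutions of
\begin{equation}\label{key}
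q\,J_\beta(q)=(1-q)(1+q^2),\qquad q=-t,
\end{equation}
where $J_\beta$ is the denominator of the left $q$-rational attached to a braid $\beta\in\B_3$. The full twist of $\B_3$ has no effect on $q$-rationals, but it multiplies $J_\beta$ by $t^3$. Since it is not central in $\B_4$, it gives a free parameter in \eqref{key}, which can be balanced against the growth of $J_\beta$.

Several ideas are borrowed. That a vanishing pairing forces a relation goes back to \cite{Moody,LP,Big1}, and the use of solvable subgroups comes from \cite{Sch,MGOV}. Obtaining dense zeros from competing exponentials is the method of \cite{BKW,Sokal}; it was applied to Jones polynomials in \cite{JZDT,Jab}. The limits in the proof of Theorem~\ref{Pinch} are geometric limits of the kind studied in \cite{JM}. Lemma~\ref{units} follows the method of Dvornicich and Zannier \cite{DZ}.

We do not obtain a complete classification of the faithful algebraic parameters. What remains open is stated in Section~\ref{Disc}.

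\section{$q$-rationals and Burau matrices}

Throughout, $q=-t$ and $D=1-q+q^2$.

\subsection{The definition}

As observed in \cite{MGOV}, the generators of the $q$-deformed modular group are
$$
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix}=\rho_3(\s_1),\qquad
L_q=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix}=\rho_3(\s_2)^{-1}.
$$
Setting $q=1$ gives a surjection $\B_3\to\PSL(2,\Z)$. Its kernel is generated by the full twist $(\s_1\s_2)^3$, whose Burau matrix is $(-q)^3\,\Id$. For $\beta\in\B_3$ write
$$
\rho_3(\beta)=\begin{pmatrix}\Rc(q)&\Vc(q)\\ \Sc(q)&\Uc(q)\end{pmatrix}.
$$
If $\Sc(1)=0$, then $\beta=\s_1^j(\s_1\s_2)^{3m}$ for some $j,m\in\Z$, and $\Sc\equiv0$. Otherwise $x=\Rc(1)/\Sc(1)$ is a rational number, and $[x]_q=\Rc(q)/\Sc(q)$ is the corresponding \emph{$q$-rational}. The determinant is a power of $q$, so $\Rc$ and $\Sc$ have no common zero in $\C^*$. Hence $\Sigma$ is the set of zeros in $\C^*$ of the entries $\Sc\not\equiv0$.

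\subsection{Continued fractions}

Put $[a]_q=(1-q^a)/(1-q)$. For $a\in\Z$ we have
\begin{equation}\label{powers}
R_q^a=\begin{pmatrix}q^a&[a]_q\\0&1\end{pmatrix},\qquad
L_q^a=\Id+[a]_{q^{-1}}\begin{pmatrix}0&0\\1&q^{-1}-1\end{pmatrix}.
\end{equation}
As linear-fractional maps, $L_q^bR_q^a=g_b\circ f_a$, where
$$
f_a(y)=\frac1{[a]_q+q^ay},\qquad g_b(y)=\frac{q^b}{q[b]_q+y}.
$$
Every rational number is the sum of an integer and a continued fraction $[0,b_1,a_1,\dots,b_d,a_d]$ with $d\geq0$ and $a_i,b_i\geq1$. Since $[0]_q=0$ and $[x+1]_q=q[x]_q+1$, the set $\Sigma$ consists of the poles of the functions
\begin{equation}\label{cf}
L_q^{b_1}R_q^{a_1}\cdots L_q^{b_d}R_q^{a_d}\cdot0 .
\end{equation}
This gives the following test.

\begin{lem}\label{test}
Fix $q\in\C^*$. If a set $X\subset\C$ contains $0$ and is mapped into itself by $g_b\circ f_a$ for all $a,b\geq1$, then $q\notin\Sigma$.\qed
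\end{lem}

\subsection{Some properties of the unfaithful parameters}

The next facts are well known, and we include the short proofs.

\begin{prop}\label{basic}
Let $n\in\{3,4\}$.
\begin{enumerate}
\item Whether $t\in\Nc_n(k)$ depends only on the minimal polynomial of $t$ over $\Q$.
\item The set $\Nc_n(k)$ is invariant under $t\mapsto t^{-1}$.
\item Every root of unity in $k$ lies in $\Nc_3(k)$, and $\Nc_3(k)\subset\Nc_4(k)$.
\item All elements of $\Nc_3(k)$ are algebraic units.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear. For (2), conjugation by $\mathrm{diag}(t,\dots,t^{n-1})$ takes $\rho_n^{1/t}(\s_i)$ to $\rho_n^t(\s_i^{-1})$, and $\s_i\mapsto\s_i^{-1}$ is an automorphism of $\B_n$.

If $q$ has order $N\geq2$, then $\s_1^N$ is in the kernel of both $\rho_3^t$ and $\rho_4^t$. If $q=1$, then $(\s_1\s_2)^6$ is in the kernel of $\rho_3^t$. When $D=0$, the order of $q$ is $6$. When $D\neq0$, the vector $(1,1-q,D)^T$, which is fixed by $\s_1$ and $\s_2$, splits the restriction of $\rho_4^t$ to $\B_3$ as $\rho_3^t\oplus1$. This proves (3).

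For $a,b\geq1$ the matrix $q^bL_q^bR_q^a$ is polynomial in $q$ and equals $\mathrm{diag}(0,1)$ at $q=0$. So \eqref{cf} has a denominator in $\Z[q]$ with constant term $1$, and $q^{-1}$ is an algebraic integer for every $q\in\Sigma$. Now (4) follows from (2) and Theorem~A.
\end{proof}

\subsection{The polynomials $J_\beta$}

For $\beta\in\B_3$ define
$$
J_\beta(q)=\begin{pmatrix}0&1\end{pmatrix}\rho_3(\beta)\begin{pmatrix}1\\1-q\end{pmatrix}=\Sc(q)+(1-q)\,\Uc(q).
$$
Up to a monomial, this is the denominator of a left $q$-rational, and so it is essentially the Jones polynomial of a two-bridge link, see \cite{BBL,MGO}. We keep track of the monomial. Note that $J_\beta(1)=\Sc(1)$. Direct computation gives, for $m,j\in\Z$,
\begin{equation}\label{Jform}
J_{(\s_1\s_2)^{3m}\beta}=(-q)^{3m}J_\beta,\qquad
J_{\s_2^j}=\frac{q^jD-q}{1-q}.
\end{equation}

\section{Proof of the main theorems}

\subsection{The cusp at $t=-1$}

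For $q$ near $1$ we write $q=e^z$ with $z$ near $0$.

\begin{lem}\label{limit}
Let $|q_\nu|<1$ and $q_\nu\to q_0\in(0,1]$. If $q_0=1$, assume that there is $h>2$ with $2\pi|\re z_\nu|/|z_\nu|^2\geq h$ for all large $\nu$. Then $q_\nu\notin\Sigma$ for all large $\nu$.
\end{lem}

\begin{proof}
If $q_0<1$, choose any $h>2$. Consider the rectangle
$$
X=\{y:\ -\tfrac12\leq\re y\leq3,\ \ |\im y|\leq\tfrac h2\}.
$$
We show that Lemma~\ref{test} applies to $X$ and $q=q_\nu$ for large $\nu$. We pass to subsequences freely.

Let $q_0<1$, and suppose that $g_{b_\nu}(f_{a_\nu}(y_\nu))\notin X$ with $y_\nu\in X$. We may assume that $y_\nu\to y\in X$, $q_\nu^{a_\nu}\to A$ and $q_\nu^{b_\nu}\to B$, where $A,B\in[0,q_0]$. Then $1/f_{a_\nu}(y_\nu)$ tends to $y'=\frac{1-A}{1-q_0}+Ay$, and $\re y'\geq\frac12$. Therefore
$$
g_{b_\nu}(f_{a_\nu}(y_\nu))\longrightarrow B\Big/\Big(q_0\frac{1-B}{1-q_0}+\frac1{y'}\Big).
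$$
The denominator has real part at least $q_0$. So the limit has non-negative real part and modulus at most $1$. It is an interior point of $X$, which is a contradiction.

Let $q_0=1$. We claim that, for large $\nu$, each $f_a$ and each $g_a$ with $a\geq1$ maps $X$ into $X$. If not, there are $a_\nu\geq1$ and $y_\nu\in X$ such that $f_{a_\nu}(y_\nu)$ or $g_{a_\nu}(y_\nu)$ is not in $X$. We may assume that $y_\nu\to y\in X$ and $[a_\nu]_{q_\nu}\to w\in\C\cup\{\infty\}$. If $w=\infty$, both values tend to the interior point $0$, a contradiction.

So $w$ is finite. Then $q_\nu^{a_\nu}=1+(q_\nu-1)[a_\nu]_{q_\nu}\to1$, and both values tend to $1/(w+y)$. Write $a_\nu z_\nu=2\pi ij_\nu+\varepsilon_\nu$ with $j_\nu\in\Z$ and $\varepsilon_\nu\to0$. Since $[a_\nu]_{q_\nu}=(e^{\varepsilon_\nu}-1)/(e^{z_\nu}-1)$, we have
$$
w=\lim\frac{\varepsilon_\nu}{z_\nu}=\lim\Big(a_\nu-\frac{2\pi ij_\nu}{z_\nu}\Big).
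$$
If $j_\nu=0$ infinitely often, then $w$ is a positive integer. Thus $\re(w+y)\geq\frac12$, and $1/(w+y)$ lies in the closed disc with centre $1$ and radius $1$. Otherwise our assumption gives $|\im w|\geq h$. Thus $|\im(w+y)|\geq\frac h2$, and $1/(w+y)$ lies in one of the closed discs with centre $\pm i/h$ and radius $1/h$. Since $h>2$, all three discs lie in the interior of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pinch}]
By Theorem~A, the first assertion says that
\begin{equation}\label{cusp}
\bigl|\log|q|\bigr|\leq C(\arg q)^2\qquad\text{for all }q\in\Sigma.
\end{equation}
If it fails, there are $q_\nu\in\Sigma$ with $|\log|q_\nu||>\nu(\arg q_\nu)^2$. By Proposition~\ref{basic}(2) we may take $|q_\nu|<1$. Since $\Sigma$ lies in an annulus, $\arg q_\nu\to0$, and a subsequence converges to some $q_0\in(0,1]$. If $q_0=1$, then
$$
|\re z_\nu|/|z_\nu|^2\geq\bigl(|\re z_\nu|+1/\nu\bigr)^{-1}\to\infty .
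$$
In either case this contradicts Lemma~\ref{limit}.

We have $\log|t|=\re z$ and $|1+t|\sim|z|$. So the same lemma, together with the symmetry $q\mapsto q^{-1}$, shows that the upper limit is at most $1/\pi$.

For the reverse inequality, put $z=2\pi i/(N-w)$ and $q=e^z$, where $w$ is a complex variable and $N\to\infty$. Then $q^N=e^{wz}$, so $q^N\to1$ and $[N]_{q^{\pm1}}\to w$, locally uniformly in $w$. By \eqref{powers},
$$
L_q^NR_q^N\longrightarrow M(w)=\begin{pmatrix}1&w\\w&1+w^2\end{pmatrix}.
$$
Fix $m\geq2$ and let $w_m=2i\cos\frac{\pi}{2m}$. The matrix $M(w_m)$ has determinant $1$ and trace $-2\cos\frac\pi m$, so its $m$-th power is scalar. Hence the lower left entry of $M(w)^m$, which is a non-zero polynomial, vanishes at $w_m$.

By Hurwitz's theorem, the lower left entry of $(L_q^NR_q^N)^m$ vanishes at points $w^{(N)}\to w_m$. The corresponding values of $q$ lie in $\Sigma$ and tend to $1$. They satisfy
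$$
\frac{|\re z|}{|z|^2}=\frac{|\im w^{(N)}|}{2\pi}\longrightarrow\frac1\pi\cos\frac\pi{2m}.
$$
Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Radicals of cyclotomic numbers}

Let $\mu_\infty$ be the group of roots of unity.

\begin{lem}\label{units}
For any $H>1$, the algebraic units in $K^c$ whose conjugates all have modulus in $[H^{-1},H]$ lie in finitely many cosets of $\mu_\infty$.
\end{lem}

\begin{proof}
We use Loxton's theorem \cite{Lox} in the form of \cite[Theorem L]{DZ}. There are an integer $b$ and a finite set $E\subset K$, depending only on $K$ and $H$, such that every algebraic integer in $K^c$ whose conjugates have modulus at most $H$ equals $\sum_{i=1}^bc_i\xi_i$ with $c_i\in E\cup\{0\}$ and $\xi_i\in\mu_\infty$. Apply this to a unit $u$ as in the statement and to $u^{-1}$. We get $u=A(\xi)$ and $u^{-1}=B(\xi)$, where $\xi\in\mu_\infty^{2b}$ and the linear forms $A,B$ belong to a finite list.

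Fix $A$ and $B$. By Laurent's theorem \cite{Lau}, the torsion points of the subvariety $AB=1$ of $(\C^*)^{2b}$ lie in finitely many sets $\omega T$ contained in this subvariety, where $\omega$ is a torsion point and $T$ is a subtorus. The function $x\mapsto A(\omega x)$ is invertible in the coordinate ring of $T$, so it is a constant times a character. Its values at torsion points therefore lie in one coset of $\mu_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Arith}]
Roots of unity are unfaithful by Proposition~\ref{basic}. Let $q\in\Sigma\setminus\mu_\infty$, and let $N\geq1$ be minimal such that $u=q^N\in K^c$. We must show that there are only finitely many possibilities for $q$.

Since $\mu_\infty\subset K^c$, Kummer theory shows that $X^N-u$ is irreducible over $K^c$. So for every embedding $\tau:K^c\to\C$, all $N$-th roots of $\tau(u)$ are conjugates of $q$, and they belong to $\Sigma$. One of them has argument at most $\pi/N$ in absolute value. Applying \eqref{cusp} to it gives
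\begin{equation}\label{small}
\bigl|\log|\tau(u)|\bigr|\leq C\pi^2/N\qquad\text{for all }\tau.
\end{equation}
The number $u$ is a unit and is not a root of unity. By \eqref{small} and Lemma~\ref{units}, it lies in $\mu_\infty F$, where $F$ is a finite set of units, independent of $q$, none of which is a root of unity. By Kronecker's theorem each element of $F$ has a conjugate off the unit circle. Hence $\max_\tau|\log|\tau(u)||$ is bounded below by a positive constant, and \eqref{small} bounds $N$.

It follows that $q=\zeta\gamma$, where $\zeta\in\mu_\infty$ and $\gamma$ belongs to a finite set of units which are not roots of unity. Fix $\gamma$. Replacing it by a conjugate, we may assume $|\gamma|\neq1$. For every conjugate $\zeta'$ of $\zeta$ over $\Q(\gamma)$ we have $\zeta'\gamma\in\Sigma$, so \eqref{cusp} keeps $\arg(\zeta'\gamma)$ away from $0$. But the conjugates of a root of unity over a fixed number field become equidistributed on the circle as its order grows. So the order of $\zeta$ is bounded.
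\end{proof}

\subsection{Three strands over a $p$-adic field}

\begin{proof}[Proof of Theorem~\ref{Padic}]
By Proposition~\ref{basic}(4), $|t|=1$ on $\Nc_3(k)$. Conversely, let $\alpha\in k$ be algebraic over $\Q$, with $|\alpha|=1$, and not a root of unity. Such numbers are dense in $\{|t|=1\}$. It suffices to approximate $\alpha$ by zeros in $k$ of entries $\Sc\not\equiv0$.

Let $P=\sum_jc_jq^j\in\Z[q]$ be irreducible with $P(\alpha)=0$. Let $N=(\kappa-1)p^\nu$, where $\kappa$ is the size of the residue field and $\nu\to\infty$. Denote by $\Sc_N$ the lower left entry of
$$
\prod_jR_q^{-j}L_q^{Nc_j}R_q^{j}.
$$
Put $q=\alpha(1+p^ey)$, where $e\geq2$ and $|p^e|<|\alpha-1|$. We work in the Banach algebra $k\langle y\rangle$ of power series whose coefficients tend to zero. In it $q$ and $q-1$ are invertible. Let $\Lambda=\log\alpha+\log(1+p^ey)$, with the $p$-adic logarithm. For large $\nu$ we have $q^N=\exp(N\Lambda)$, so
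$$
[Nc_j]_{q^{-1}}=\frac{Nc_j\Lambda}{1-q^{-1}}+O(N^2).
$$
By \eqref{powers}, the $j$-th factor of the product is $\Id+O(N)$, and its lower left entry is $q^j[Nc_j]_{q^{-1}}$. Therefore
$$
\frac{\Sc_N}{N}\longrightarrow\frac{\Lambda}{1-q^{-1}}\,P(q)\qquad\text{in }k\langle y\rangle .
$$
Since $\alpha$ is not a root of unity, $\log\alpha\neq0$, and the limit has a simple zero at $y=0$. So for large $\nu$ we have $\Sc_N\not\equiv0$, and Hensel's lemma gives zeros $\alpha_N\in k$ of $\Sc_N$ with $\alpha_N\to\alpha$. By Theorem~A and Proposition~\ref{basic}(1), $-\alpha_N\in\Nc_3(k)$.
\end{proof}

\subsection{A criterion for four strands}

\begin{prop}\label{crit}
Let $\beta\in\B_3$ satisfy $J_\beta(1)\neq0$. If $q\in k^*$ is a solution of \eqref{key}, then $-q\in\Nc_4(k)$.
\end{prop}

\begin{proof}
Equation \eqref{key} fails at $q=1$, so its solutions are algebraic. By Proposition~\ref{basic}(3) we may assume $D\neq0$. Write $\rho=\rho_4^{-q}$. By \eqref{rho4},
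$$
\rho(\s_3)x=x+\ell(x)e_3,\qquad \ell(x)=-qx_2+(q-1)x_3,\qquad e_3=(0,0,1)^T .
$$
The subgroup $\B_3$ fixes $w=(1,1-q,D)^T$ and acts by $\rho_3$ on the plane $x_3=0$. This plane contains $v=(1,1-q,0)^T$, and $De_3=w-v$. So the vector $u=\rho(\beta)e_3$ satisfies
$$
D\,\ell(u)=\ell(w)-\ell(\rho(\beta)v)=-(1-q)(1+q^2)+qJ_\beta(q)=0 .
$$
Thus $\rho(\s_3)$ fixes $u$. The images of $\rho(\s_3)-\Id$ and $\rho(\beta\s_3\beta^{-1})-\Id$ are contained in the lines $ke_3$ and $ku$ respectively. Hence both transformations preserve the line $ku$, and also any plane containing $u$ and $e_3$. They are simultaneously triangular. So the group $G=\langle\s_3,\beta\s_3\beta^{-1}\rangle$ has solvable image under $\rho$.

However, $G$ is not solvable. Let $R,L$ be the values of $R_q,L_q$ at $q=1$. There is a homomorphism $\B_4\to\SL(2,\Z)$ with $\s_1,\s_3\mapsto R$ and $\s_2\mapsto L^{-1}$. It sends the generators of $G$ to $R$ and $MRM^{-1}$, where the lower left entry of $M$ is $J_\beta(1)\neq0$. These are parabolic elements with different fixed points, so high powers of them generate a free group of rank two. Therefore $\rho$ is not injective on $G$.
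\end{proof}

\begin{ex}
For $\beta=(\s_1\s_2)^3\s_2^2$, formula \eqref{Jform} gives $J_\beta=t^4(1+t^2)$. Equation \eqref{key} becomes
$$
(1+t^2)(1+t+t^2)(1-t^2+t^3)=0 .
$$
So $\rho_4^t$ is unfaithful at the real root $t=-0.7548\dots$ of the cubic factor, although $\rho_3^t$ is faithful for all negative $t\neq-1$.
\end{ex}

\subsection{Four strands over $\C$ and $\R$}

For $l\geq0$ let $J_l$ be the polynomial $J_\beta$ of the braid $\beta=(\s_1\s_2^{-1})^l$. The matrix $R_qL_q$ has determinant $1$ and trace $T=q+1+q^{-1}$. Hence
$$
J_0=1-q,\qquad J_1=q^{-1},\qquad J_{l+1}=TJ_l-J_{l-1},
$$
and $J_l(1)>0$ for $l\geq1$. When $T\neq\pm2$ we can write $J_l=c_+\lambda^l+c_-\lambda^{-l}$, where $\lambda+\lambda^{-1}=T$. The identity
$$
c_+c_-(T^2-4)=J_0J_2-J_1^2=-D
$$
shows that $c_\pm\neq0$ if in addition $|q|\neq1$. For $l\geq1$ and $m\in\Z$ put
$$
F_{l,m}(q)=\frac{(-q)^{3m}\,q\,J_l(q)}{(1-q)(1+q^2)} .
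$$
By \eqref{Jform} and Proposition~\ref{crit}, $\rho_4^{-q}$ is unfaithful whenever $F_{l,m}(q)=1$.

\begin{proof}[Proof of Theorem~\ref{Four} for $k=\C$ and $k=\R$]
If $k=\C$, let $W$ be an open disc whose closure avoids the real axis and the unit circle. Then $T\notin[-2,2]$ on $\overline W$. If $k=\R$, let $W$ be a bounded open interval whose closure avoids $0$, $\pm1$ and the points where $T=\pm2$. Every non-empty open subset of $k$ contains such a $W$, so it suffices to solve some equation $F_{l,m}=1$ in $W$.

Suppose first that $T\notin[-2,2]$ on $\overline W$. Choose the analytic branch of $\lambda$ with $|\lambda|>1$. For large $l$ the function $J_l$ has no zeros in $W$, and $\frac1l\log|J_l|\to\log|\lambda|$.

The ratio $\log|\lambda|/\log|q|$ is not constant on $W$. Indeed, suppose it equals $\eta$, and write $q=\pm e^z$ on $W$, with $z$ real if $k=\R$. Then $\lambda=ce^{\eta z}$ for a constant $c$, and
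$$
ce^{\eta z}+c^{-1}e^{-\eta z}=1\pm(e^z+e^{-z}).
$$
This contradicts the linear independence of exponentials.

Since $\log|q|$ has constant sign on $W$, there is $\delta\in\R$ such that $\log|\lambda|+3\delta\log|q|$ is positive at some $q_1\in W$ and negative at some $q_2\in W$. For $m=\delta l+O(1)$ and $l\to\infty$ we obtain
\begin{equation}\label{two}
|F_{l,m}(q_1)|\to\infty,\qquad |F_{l,m}(q_2)|\to0 .
\end{equation}

Let $k=\C$. For large $l$ these functions omit the values $0$ and $\infty$ on $W$. If they also omitted $1$, they would form a normal family by Montel's theorem. A subsequence would then converge to a holomorphic function or to the constant $\infty$, contrary to \eqref{two}. So one of them takes the value $1$.

Let $k=\R$. For large $l$ the function $F_{l,m}$ is real and has constant sign on $W$. If $q>0$ on $W$, we can make it positive by choosing the parity of $m$. If $q<0$, then $T<-2$ and $\lambda<-1$, and we can make it positive by choosing the parity of $l$. By \eqref{two} it takes the value $1$ between $q_1$ and $q_2$.

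It remains to treat an interval $W$ on which $|T|<2$. There $\lambda=e^{i\vartheta}$ with $\vartheta$ continuous and non-constant, and $J_l=2|c_+|\cos(l\vartheta+\arg c_+)$. Fix $l$ so large that $J_l$ takes both signs on $W$. Choose $m$ so that $|q|^{3m}$ is very large on $W$. Then $F_{l,m}$ takes a negative value and a value greater than $1$, so it takes the value $1$.
\end{proof}

\subsection{Four strands over a $p$-adic field}

Here we show that the left side of \eqref{key} can approximate any polynomial with constant term $1$.

\begin{lem}\label{univ}
Let $Q\in1+q\Z[q]$ and $N\geq1$. There is $\beta\in\B_3$ such that $J_\beta(1)\neq0$, $qJ_\beta\in1+q\Z[q]$, and $qJ_\beta\equiv Q$ modulo the ideal $(p^N,q^N)$.
\end{lem}

\begin{proof}
Let $\Ec\subset\Z((q))$ be the $q$-adic closure of the set of all $J_\beta/(1-q)$. As $a\to+\infty$, we have $q$-adically
$$
R_q^a\longrightarrow\frac1{1-q}\begin{pmatrix}1\\1-q\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix},
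\qquad\text{so}\qquad
\frac{J_{\beta\s_1^a\gamma}}{1-q}\longrightarrow\frac{J_\beta}{1-q}\cdot\frac{J_\gamma}{1-q}.
$$
Hence $\Ec$ is closed under multiplication. By \eqref{Jform} it contains
$$
(-q)^{-3},\qquad \frac1{q(1-q)},\qquad \frac{-q(1-q^jD)}{(1-q)^2}\quad(j\geq1),\qquad \frac{-q}{(1-q)^2},
$$
the last one as the limit for $j\to\infty$. Multiplying, we find that it contains $(1-q)^{-6}$ and all $(1-q^jD)(1-q)^{-6}$ with $j\geq1$.

Let $U$ be the finite multiplicative group of elements of $\Z[q]/(p^N,q^N)$ with constant term $1$. The image of $\Ec\cap(1+q\Z[[q]])$ in $U$ is non-empty and closed under multiplication, so it is a subgroup. It therefore contains $1-q^jD=1-q^j+O(q^{j+1})$ for every $j\geq1$. These elements generate $U$, as one sees by correcting one coefficient at a time.

So there is $\epsilon\in\Ec\cap(1+q\Z[[q]])$ with the same image in $U$ as $Q$. Since $\epsilon/(q(1-q))\in\Ec$, there is $\beta$ with $qJ_\beta-\epsilon\in q^N\Z[[q]]$. This gives the last two properties. Finally, if $J_\beta(1)=0$, then $\beta=\s_1^j(\s_1\s_2)^{3m}$ and $qJ_\beta=\pm q^{3m+1}(1-q)$. This does not belong to $1+q\Z[q]$.
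\end{proof}

\begin{proof}[Proof of Theorem~\ref{Four} for $p$-adic $k$]
By Theorem~\ref{Padic} and Proposition~\ref{basic}(3), the closure of $\Nc_4(k)$ contains $\{|t|=1\}$. By Proposition~\ref{basic}(2), it remains to approximate each algebraic $\alpha\in k$ with $0<|\alpha|<1$ by solutions of \eqref{key} with $J_\beta(1)\neq0$.

Let $P\in\Z[q]$ be irreducible with $P(\alpha)=0$. Apply Lemma~\ref{univ} to $Q=(1-q)(1+q^2)+qP$. We get braids $\beta_N$ such that
$$
F_N:=qJ_{\beta_N}-(1-q)(1+q^2)\equiv qP\pmod{(p^N,q^N)}
$$
in $\Z[q]$. As $N\to\infty$, we have $F_N(\alpha)\to0$ and $F_N'(\alpha)\to\alpha P'(\alpha)\neq0$. By Hensel's lemma, for large $N$ there are roots $\alpha_N\in k$ of $F_N$ with $\alpha_N\to\alpha$. By Proposition~\ref{crit}, $-\alpha_N\in\Nc_4(k)$.
\end{proof}

\section{Discussion}\label{Disc}

The following questions are not settled here.

$\bullet$ For $n=3$, an algebraic parameter is faithful if it is not a unit, or if some conjugate parameter $t\neq-1$ gives a discrete and faithful representation of $\PSL(2,\Z)$. Theorem~\ref{Padic} shows that no open $p$-adic condition on $t$ can add to this list. Are all the remaining units unfaithful? A positive answer would complete the classification. A counterexample would give a free group that is discrete in a product of copies of $\PGL(2,\C)$ but not in any factor. This is close to an open question of Benoist, see \cite{Ts}. We have not been able to decide it either way.

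$\bullet$ Theorem~\ref{Arith} does not list the exceptional values, and our constant $C$ comes from a compactness argument. It would be interesting to find the list for $K=\Q$.

$\bullet$ For $n=4$, the theorem of \cite{BBB} says that transcendental parameters are faithful. We do not know whether $\rho_4^t$ is faithful for a single algebraic $t$. By Theorem~\ref{Four}, this cannot be proved by an argument that is stable under small perturbations of $t$ in one local field. In particular, the real positivity, complex ping-pong and $p$-adic arguments that work on three strands have no direct analogue on four.

\begin{thebibliography}{99}

\bibitem{BBL} {\sc Bapat, A., Becker, L., and Licata, A.} $q$-deformed rational numbers and the 2-Calabi--Yau category of type $A_2$. {\em Forum Math. Sigma} {\bf 11} (2023), e47.

\bibitem{BKW} {\sc Beraha, S., Kahane, J., and Weiss, N.} Limits of zeroes of recursively defined polynomials. {\em Proc. Nat. Acad. Sci. USA} {\bf 72} (1975), 4209.

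\bibitem{BB} {\sc Bharathram, V., and Birman, J.} On the Burau representation of $B_3$. arXiv:2208.12378.

\bibitem{BBB} {\sc Bharathram, V., Birman, J., and Brendle, T.} The Burau representation of the braid group is faithful for $n=4$. arXiv:2607.05283.

\bibitem{Big1} {\sc Bigelow, S.} The Burau representation is not faithful for $n=5$. {\em Geom. Topol.} {\bf 3} (1999), 397--404.

\bibitem{Big2} {\sc Bigelow, S.} Does the Jones polynomial detect the unknot? {\em J. Knot Theory Ramifications} {\bf 11} (2002), 493--505.

\bibitem{Burau} {\sc Burau, W.} \"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen. {\em Abh. Math. Sem. Univ. Hamburg} {\bf 11} (1936), 179--186.

\bibitem{DZ} {\sc Dvornicich, R., and Zannier, U.} Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps). {\em Duke Math. J.} {\bf 139} (2007), 527--554.

\bibitem{Elz} {\sc Elzenaar, A.} Quasi-Fuchsian groups and complex realisations of $q$-deformed real numbers. arXiv:2609.29831.

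\bibitem{EGMS} {\sc Elzenaar, A., Gong, J., Martin, G., and Schillewaert, J.} Bounding deformation spaces of Kleinian groups with two generators. arXiv:2405.15970.

\bibitem{Et} {\sc Etingof, P.} On $q$-real and $q$-complex numbers. arXiv:2508.08440.

\bibitem{EO} {\sc Etingof, P., and Ovsienko, V.} Coefficients of $q$-real numbers: their combinatorial meaning and growth. arXiv:2608.06761.

\bibitem{Jab} {\sc Jab{\l}onowski, M.} Unity of Jones polynomials in the unit circle and the plane. arXiv:2603.14585.

\bibitem{JZDT} {\sc Jin, X., Zhang, F., Dong, F., and Tay, E.G.} Zeros of the Jones polynomial are dense in the complex plane. {\em Electron. J. Combin.} {\bf 17} (2010), R94.

\bibitem{JM} {\sc J{\o}rgensen, T., and Marden, A.} Algebraic and geometric convergence of Kleinian groups. {\em Math. Scand.} {\bf 66} (1990), 47--72.

\bibitem{Lau} {\sc Laurent, M.} \'Equations diophantiennes exponentielles. {\em Invent. Math.} {\bf 78} (1984), 299--327.

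\bibitem{LP} {\sc Long, D.D., and Paton, M.} The Burau representation is not faithful for $n\geq6$. {\em Topology} {\bf 32} (1993), 439--447.

\bibitem{Lox} {\sc Loxton, J.H.} On the maximum modulus of cyclotomic integers. {\em Acta Arith.} {\bf 22} (1972), 69--85.

\bibitem{MaPe} {\sc Magnus, W., and Peluso, A.} On a theorem of V. I. Arnol'd. {\em Comm. Pure Appl. Math.} {\bf 22} (1969), 683--692.

\bibitem{Mi} {\sc Miyachi, H.} Cusps in complex boundaries of one-dimensional Teichm\"uller spaces. {\em Conform. Geom. Dyn.} {\bf 7} (2003), 103--151.

\bibitem{Miya} {\sc Miyamoto, K.} Cyclotomic factors and irreducibility of the denominators of $q$-deformed rational numbers. arXiv:2609.33703.

\bibitem{Moody} {\sc Moody, J.A.} The Burau representation of the braid group $B_n$ is unfaithful for large $n$. {\em Bull. Amer. Math. Soc.} {\bf 25} (1991), 379--384.

\bibitem{MGO} {\sc Morier-Genoud, S., and Ovsienko, V.} $q$-deformed rationals and $q$-continued fractions. {\em Forum Math. Sigma} {\bf 8} (2020), e13.

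\bibitem{MGOV} {\sc Morier-Genoud, S., Ovsienko, V., and Veselov, A.} Burau representation of braid groups and $q$-rationals. {\em Int. Math. Res. Not.} (2024), arXiv:2309.04240.

\bibitem{Sch} {\sc Scherich, N.} Classification of the real discrete specializations of the Burau representation of $B_3$. {\em Math. Proc. Camb. Phil. Soc.} {\bf 168} (2020), arXiv:1801.08203.

\bibitem{Sokal} {\sc Sokal, A.} Chromatic roots are dense in the whole complex plane. {\em Combin. Probab. Comput.} {\bf 13} (2004), 221--261.

\bibitem{Ts} {\sc Tsouvalas, K.} Nonarchimedean discrete groups and quasi-isometric doubles of free groups. arXiv:2610.16291.

\end{thebibliography}
\end{document}
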